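\documentclass[notitlepage,leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\bn}{\vec{n}}
\newcommand{\bx}{\vec{x}}
\newcommand{\Ao}{A^\circ}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{Compactness}{Compactness theorem}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\title{A short proof of the concentration of small Willmore spheres}
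\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Laurain and Mondino proved that area-constrained Willmore spheres which shrink
to a point $\bar p$ of a Riemannian $3$-manifold, with energy uniformly below
$8\pi$, converge smoothly after rescaling to a round sphere, and that
$\nabla\Scal(\bar p)=0$; in the unconstrained case also $\Scal(\bar p)=0$.
We give a short proof based on a single conservation law. It needs neither
Bryant's classification, nor removal of singularities, nor $\ve$-regularity,
nor an asymptotic expansion of the equation.

\medskip
\noindent{\bf AMS subject classification:} 49Q10, 53C21, 53C42, 35J60.
\end{abstract}

\section{Introduction}

The Willmore energy of a closed surface, smoothly immersed by $\Phi$ in a
Riemannian $3$-manifold $(M,g)$, is
\[
W(\Phi):=\int H^2,
\]
where $H$ is the average of the principal curvatures and the integral is taken
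with respect to the induced area. The critical points of $W$ among immersions
of given area, called \emph{area-constrained Willmore surfaces}, solve
\begin{equation}\label{eq:W}
\Delta H+H|\Ao|^2+H\Ric(\bn,\bn)=\lambda H
\end{equation}
for some $\lambda\in\R$. Here $\bn$ is a unit normal and $\Ao$ is the
trace-free second fundamental form. \emph{Willmore surfaces} are the solutions
with $\lambda=0$.

What do very small spheres solving \eqref{eq:W} look like, and where can they
be found? Mondino \cite{Mon} showed that Willmore perturbations of geodesic
spheres can shrink only to zeros of the scalar curvature. Lamm and Metzger
\cite{LM1}-\cite{LM2} showed that area-constrained Willmore spheres with energy
close to $4\pi$ can shrink only to its critical points; finer estimates in this
regime are in \cite{Met}. Laurain and Mondino \cite{LaMo} then treated
sequences satisfying merely
\begin{equation}\label{eq:8pi}
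\limsup_{k\to\infty}W(\Phi_k)<8\pi .
\end{equation}
Higher energies, which we do not consider, have been studied through bubble
trees by Huang \cite{Hua} and by Michelat and Mondino \cite{MiMo}.

The purpose of this paper is to give a simpler proof of the results of
\cite{LaMo}, which we now state. We say that immersions $\Phi_k:\Sp^2\to M$
with area $a_k$, whose images converge to $\bar p$ in Hausdorff distance,
\emph{become round} if there are normal coordinates $x_k$, centered at points
$p_k\to\bar p$, such that a subsequence of $a_k^{-1/2}x_k\circ\Phi_k$ converges
in $C^\infty(\Sp^2,\R^3)$, after reparametrization, to an embedding onto a
round sphere of area one. As in \cite[Section 2]{LaMo}, the centers have to
follow the surfaces; their precise choice is irrelevant
(Remark \ref{rem:center}).

\begin{thm}[\cite{LaMo}]\label{thm1}
Suppose that Willmore immersions $\Phi_k$ of $\Sp^2$ into a Riemannian
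$3$-manifold $(M,g)$ satisfy \eqref{eq:8pi}, and that their images converge in
Hausdorff distance to a point $\bar p$. Then the $\Phi_k$ become round, and
both $\Scal$ and $\nabla\Scal$ vanish at $\bar p$.
\end{thm}

This is the case $\lambda_k=0$ of the main theorem, to which we have added the
limit of the multipliers (found in \cite{LM1}-\cite{LM2} for energies close to
$4\pi$).

\begin{thm}[\cite{LaMo}]\label{thm2}
Suppose that area-constrained Willmore immersions $\Phi_k$ of $\Sp^2$ into a
Riemannian $3$-manifold $(M,g)$, with multipliers $\lambda_k$, satisfy
\eqref{eq:8pi}, and that their images converge in Hausdorff distance to a point
$\bar p$. Then the $\Phi_k$ become round, $\nabla\Scal(\bar p)=0$, and
$\lambda_k\to\frac13\Scal(\bar p)$.
\end{thm}

At fixed area, the Hawking mass of a sphere is a positive multiple of
$4\pi-W$. Hence one also recovers the following application.

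\begin{cor}[\cite{LaMo}]
Spheres which are area-constrained critical points of the Hawking mass, have
non negative Hawking mass, and converge in Hausdorff distance to $\bar p$,
become round; moreover $\nabla\Scal(\bar p)=0$.
\end{cor}

Let us compare the methods. In \cite{LaMo}, roundness is obtained from
conformal parametrizations, moving frames, $\ve$-regularity, an analysis of
branch points and Bryant's classification of Willmore spheres \cite{Bry}. The
condition on $\bar p$ then comes from expanding \eqref{eq:W} to third order,
constructing approximate solutions, and studying the kernel of the linearized
operator. The other established way of identifying a blow up limit below $8\pi$
is that of Kuwert and Sch\"atzle \cite{KS2} (see also \cite{Li}): one inverts
the limit, removes the resulting singularity, and appeals again to \cite{Bry}.

None of these tools appears below. Apart from classical surface theory, we use
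only linear interior elliptic estimates and the Arzel\`a--Ascoli theorem for
immersions. Everything is deduced from the \emph{stress tensor}
\[
T:=dH\otimes\bn+H\Ao .
\]
On a Willmore surface in $\R^3$ it is divergence free, so that its rotation by
a right angle has a local primitive $\vec L$. The main observation is that
$(H,\vec L)$ is a conformal map into $\R^4$ whose own Willmore energy is at
most $\frac12\int|\Ao|^2$. On our blow up limit $\vec L$ is globally defined,
and by \eqref{eq:8pi} this energy is less than $4\pi$. Willmore's inequality
then forces the map to be constant, whether or not the limit is compact.

The ingredients have the following origins. The conservation law is due to
Rivi\`ere \cite{Riv} and, in manifolds, to Mondino and Rivi\`ere \cite{MR}; see
\cite{Ber} for its relation to translations. The vanishing of its flux on
limits of spheres is used, for instance, in \cite{Hua}. Up to conventions,
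$(H,\vec L)$ is the one-step B\"acklund transform of Burstall, Ferus, Leschke,
Pedit and Pinkall \cite[Section 9.1]{BFLPP}, who proved that it is conformal;
B\"acklund transforms were combined with energy inequalities, for closed
surfaces, by Leschke and Pedit \cite{LP}. The computations in Lemmas
\ref{lem:area} and \ref{lem:Liouville} are forms of Simon's monotonicity
formula \cite{Sim}. Testing \eqref{eq:W} with dilations and translations, and
the order of decay in Lemma \ref{lem:decay}, go back to \cite{LM1}-\cite{LM2}.
Our contribution is to apply the monotonicity formula to $(H,\vec L)$, and to
read the conditions at $\bar p$ from the single identity \eqref{eq:balance}.

The paper is organized as follows. Section \ref{sec:2} contains the
conservation law and the a priori bounds. In Section \ref{sec:3} we blow up at
a point of maximal curvature and prove Theorem \ref{thm2}. The euclidean
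rigidity statement which identifies the limit is proved in
Appendix \ref{app}.

\section{Notation and preliminaries}\label{sec:2}

We write $D$ for the connection of $M$, and $\nabla$, $\dv$, $\Delta$, $K$ for
the connection, divergence, Laplacian and Gauss curvature of an immersed
surface. Let $e_1,e_2$ be a local orthonormal tangent frame; repeated indices
are summed. We set $Av:=-D_v\bn$, $H:=\frac12\tr A$, $\Ao:=A-H\Id$, and we
regard $\Ric$ also as an endomorphism. A vector field $X$ on $M$ has tangential
part $X^\top$ and tangential divergence $\dv_\Sigma X:=\la D_{e_i}X,e_i\ra$.
The Gauss equation, the Codazzi equation and the tangential divergence formula
read
\begin{align}
K&=\Sec(e_1,e_2)+H^2-\tfrac12|\Ao|^2,\label{eq:Gauss}\\
\dv\Ao&=\nabla H-\Ric(\bn)^\top,\label{eq:Codazzi}\\
\dv X^\top&=\dv_\Sigma X+2H\la X,\bn\ra.\label{eq:tang}
\end{align}

Let $(\Phi_k)$ be as in Theorem \ref{thm2}. We always take $k$ large, we
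usually omit it from the notation, and $C$ denotes constants independent of
$k$. The $L^2$ norm on the surface is written $\|\cdot\|$. Choose
$q_k\in\Sp^2$ where $|A|$ is maximal, and set
\[
p_k:=\Phi_k(q_k),\qquad r:=\frac1{|A|(q_k)},\qquad a:=\Area(\Phi_k),\qquad
\ve:=\diam_g\Phi_k(\Sp^2)\to0 .
\]
Let $x=(x^1,x^2,x^3)$ be normal coordinates centered at $p_k$, so that
$|x|\le\ve$ on the surface. The position field $\bx:=x^\alpha\p_\alpha$ has
length $|x|$ and is the gradient of $|x|^2/2$. Since $p_k\to\bar p$, the
Christoffel symbols are $O(|x|)$ uniformly in $k$. Hence
\begin{equation}\label{eq:normal}
|D\p_\alpha|\le C|x|,\qquad |D\bx-\Id|\le C|x|^2 .
\end{equation}

\begin{lem}\label{lem:area}
For every $s>0$, the part of the surface in $\{|x|\le s\}$ has area at most
$Cs^2$. Moreover
\begin{equation}\label{eq:scales}
r^2\le a\le C\ve^2\qquad\text{and}\qquad
\limsup_{k\to\infty}\int|\Ao|^2<8\pi .
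\end{equation}
\end{lem}

\begin{proof}
Put $w:=s^2+|x|^2$, so that $\nabla w=2\bx^\top$. By \eqref{eq:tang} and
\eqref{eq:normal},
\begin{align*}
\tfrac12\Delta\log w
&=\frac{\dv_\Sigma\bx+2H\la\bx,\bn\ra}{w}-\frac{2|\bx^\top|^2}{w^2}\\
&\ge\frac{2s^2+2\la\bx,\bn\ra^2}{w^2}+\frac{2H\la\bx,\bn\ra}{w}-C
\ \ge\ \frac{2s^2}{w^2}-\frac{H^2}{2}-C .
\end{align*}
Integration gives $\Area\{|x|\le s\}\le s^2(W+Ca)$. Taking $s=\ve$ we find
$a\le C\ve^2$, and the first claim follows. By \eqref{eq:Gauss} and the
Gauss--Bonnet theorem,
\[
\int|\Ao|^2=2W-8\pi+O(a).
\]
With \eqref{eq:8pi}, this proves the last claim. It also gives
$4\pi-o(1)\le W\le a\max|A|^2$, so $r$ is finite and $r^2\le a$.
\end{proof}

\subsection{The stress tensor and a bound on the Lagrange multiplier}

We view $T$ as a one-form on the surface with values in $TM$:
\[
T(v)=dH(v)\,\bn+H\Ao v,\qquad |T|^2=|\nabla H|^2+H^2|\Ao|^2 .
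\]
We write $\dv T:=(D_{e_i}T)(e_i)$ and
$\la T,DX\ra:=\la T(e_i),D_{e_i}X\ra$.

\begin{lem}
Every solution of \eqref{eq:W} satisfies
\begin{equation}\label{eq:divT}
\dv T=H\big(\lambda\bn-\Ric(\bn)\big).
\end{equation}
If the surface is closed then, for every vector field $X$ defined near its
image,
\begin{equation}\label{eq:balance}
\int\dv_\Sigma\big(\lambda X-\Ric(X)\big)=2\int\la T,DX\ra .
\end{equation}
\end{lem}

\begin{proof}
The two summands of $T$ have divergences
\[
(\Delta H)\bn-A\nabla H\qquad\text{and}\qquad
\Ao\nabla H+H\dv\Ao+H|\Ao|^2\bn .
\]
These add up to $(\Delta H+H|\Ao|^2)\bn+H(\dv\Ao-\nabla H)$, so
\eqref{eq:divT} follows from \eqref{eq:W} and \eqref{eq:Codazzi}. By
\eqref{eq:tang} and the symmetry of $\Ric$, the left hand side of
\eqref{eq:balance} equals $-2\int\la\dv T,X\ra$. An integration by parts
concludes the proof.
\end{proof}

Take $X=\bx$ in \eqref{eq:balance}. Since $\la T(e_i),e_i\ra=H\tr\Ao=0$, the
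bounds \eqref{eq:normal} give
\begin{equation}\label{eq:lambda}
\big(2+O(\ve^2)\big)\lambda=\frac1a\int\big(\Scal-\Ric(\bn,\bn)\big)
+O(\ve)+O(\ve^2)\,\frac1a\int|T| .
\end{equation}

\begin{lem}\label{lem:apriori}
Let $\tau_\alpha$ be the one-form $\la T(\cdot),\p_\alpha\ra$. Then
\[
r\|T\|\le C,\qquad r^2|\lambda|\le C\ve^2,\qquad
r\int|\dv\tau_\alpha|\le C\ve^2 .
\]
\end{lem}

\begin{proof}
By \eqref{eq:lambda} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:lambda2}
|\lambda|\le C+C\ve^2a^{-1/2}\|T\| .
\end{equation}
Multiply \eqref{eq:W} by $H$ and integrate. Using $|A|\le r^{-1}$, and then
\eqref{eq:lambda2} with $r^2\le a$, we get
\[
\|T\|^2=\int H^2\big(2|\Ao|^2+\Ric(\bn,\bn)-\lambda\big)
\le C(r^{-2}+|\lambda|)\le Cr^{-2}+Cr^{-1}\|T\| .
\]
This proves the first bound. Now \eqref{eq:lambda2} and \eqref{eq:scales} give
$ra^{1/2}(1+|\lambda|)\le C\ve^2$, which implies the second. Finally
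$\dv\tau_\alpha=\la\dv T,\p_\alpha\ra+\la T,D\p_\alpha\ra$, so by
\eqref{eq:divT} and \eqref{eq:normal}
\[
r\int|\dv\tau_\alpha|
\le Cra^{1/2}(1+|\lambda|)\,\|H\|+C\ve a^{1/2}\,r\|T\|\le C\ve^2 .\qedhere
\]
\end{proof}

\section{Blow up and proof of the main theorem}\label{sec:3}

\subsection{Convergence to a round sphere}

We use the following standard local version of Langer's theorem \cite{Lan}. It
is \cite[Theorem 4.2]{KS1}, restricted to one component of the limit.

\begin{Compactness}
Let $\Psi_k:\Sp^2\to\R^3$ be immersions with $\Psi_k(q_k)=0$. Assume that the
area in each fixed ball, and $\sup|\nabla^lA|$ for each $l\ge0$, are bounded
independently of $k$. Then, along a subsequence, there are a proper immersion
$\Psi:\Sigma\to\R^3$ of a connected surface without boundary, an exhaustion of
$\Sigma$ by open sets $U_k$, and embeddings $\varphi_k:U_k\to\Sp^2$, such that
$\Psi_k\circ\varphi_k\to\Psi$ in $C^\infty_{loc}(\Sigma)$ and
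$\varphi_k^{-1}(q_k)$ converges to a point $q\in\Sigma$.
\end{Compactness}

Consider the rescaled immersions and metrics
\[
\Psi_k:=r^{-1}x\circ\Phi_k,\qquad
g_k:=g_{\alpha\beta}(ry)\,dy^\alpha dy^\beta ;
\]
thus $g_k$ is the metric $r^{-2}g$ in the coordinates $y=x/r$. Its difference
from the euclidean metric tends to zero with all derivatives, uniformly on the
ball $\{|y|\le\ve/r+1\}$. With respect to $g_k$, the immersion $\Psi_k$
satisfies $|A|\le1=|A|(q_k)$ and solves \eqref{eq:W} with multiplier
$r^2\lambda$. The rescaling turns $\|T\|$ into $r\|T\|$ and $\tau_\alpha$ into
$r\tau_\alpha$, and it preserves $\int|\Ao|^2$.

\begin{lem}\label{lem:round}
After reparametrization, a subsequence of $(\Psi_k)$ converges in
$C^\infty(\Sp^2,\R^3)$ to an embedding onto a round sphere of radius $\sqrt2$.
Along it, $a/r^2\to8\pi$ and $\ve\le Cr$.
\end{lem}

\begin{proof}
\emph{Step a: existence of a limit.} Since the second fundamental forms are
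bounded, near each point $\Psi_k$ is the graph, over a disc of fixed radius, of
a function $u$ bounded in $C^2$. In this chart the induced metric is bounded in
$C^1$. By \eqref{eq:W} and Lemma \ref{lem:apriori}, both $H$ and $\Delta H$ are
bounded. Fix $\gamma\in(0,1)$. On smaller discs, the interior $W^{2,p}$
estimates bound $H$ in $C^{1,\gamma}$, and the Schauder estimates for the
equation of prescribed mean curvature then bound $u$ in $C^{2,\gamma}$ (see
\cite[Chapters 6 and 9]{GT}). A bound on $u$ in $C^{m,\gamma}$, $m\ge2$, gives
one on $H$ in $C^{m,\gamma}$ by \eqref{eq:W}, and hence one on $u$ in
$C^{m+1,\gamma}$. So all derivatives of $A$ are bounded.

By Lemma \ref{lem:area}, the compactness theorem applies and yields a limit
$\Psi:\Sigma\to\R^3$. Along a further subsequence the unit normals converge,
and they orient $\Sigma$. By Lemmas \ref{lem:area} and \ref{lem:apriori} and
Fatou's lemma, $\Psi$ is a euclidean Willmore immersion with $|A|(q)=1$ and
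\begin{equation}\label{eq:limit}
\Area\{|\Psi|\le s\}\le Cs^2\ \ \text{for all }s>0,\qquad
\int_\Sigma|\Ao|^2<8\pi,\qquad\int_\Sigma|T|^2<\infty .
\end{equation}

\emph{Step b: the limit has no flux.} Let $J$ be the rotation by a right angle
in the tangent planes, and let $c\subset\Sigma$ be a smooth simple closed
curve. The curve $\varphi_k(c)$ bounds a disc in $\Sp^2$. By the divergence
theorem and Lemma \ref{lem:apriori},
\[
\Big|\int_{\varphi_k(c)}r\,\tau_\alpha\circ J\,\Big|
\le r\int|\dv\tau_\alpha|\to0 .
\]
Hence the $\R^3$-valued form $T\circ J$ on $\Sigma$ has integral zero along
every such $c$. It is therefore closed and, since simple closed curves generate
the first homology, exact.

\emph{Step c: conclusion.} By Proposition \ref{pro:rigid}, both $H$ and
$\bn+H\Psi$ are constant on $\Sigma$, and $\Ao\equiv0$. From $|A|(q)=1$ we get
$H^2=\frac12$, so $\Psi$ takes values in a sphere of radius $\sqrt2$. Being a
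proper local diffeomorphism into this sphere, $\Psi$ is a covering, hence a
diffeomorphism. In particular $\Sigma$ is compact. For large $k$ we thus have
$U_k=\Sigma$, and $\varphi_k:\Sigma\to\Sp^2$ is a diffeomorphism because its
image is open and closed. The lemma follows.
\end{proof}

\begin{rem}\label{rem:center}
One may center the coordinates at any other points within distance $O(\ve)$ of
$p_k$, such as the centers of mass used in \cite{LaMo}. Indeed $\ve\le Cr$, so
the rescaled transition maps subconverge smoothly to a rigid motion of $\R^3$.
\end{rem}

\subsection{Decay of the stress tensor}

\begin{lem}\label{lem:decay}
Along the subsequence of Lemma \ref{lem:round}, the immersions $\Phi_k$ satisfy
$\frac1a\int|T|\le C$.
\end{lem}

\begin{proof}
A symmetric trace-free tensor $B$ on a surface satisfies
\[
|\dv B|^2=|\nabla B|^2-\nabla_iB_{jl}\nabla_jB_{il},\qquad
\nabla_i\nabla_jB_{il}=\nabla_j\nabla_iB_{il}+2KB_{jl}.
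\]
On a closed surface, integration by parts gives the classical Bochner formula
\begin{equation}\label{eq:Bochner}
2\int|\dv B|^2=\int\big(|\nabla B|^2+2K|B|^2\big).
\end{equation}

We now compute on $\Psi_k$, in the metric $g_k$. By Lemma \ref{lem:round}, the
areas and the Poincar\'e constants are bounded, while $K\to\frac12$ and
$\Ao\to0$ uniformly. The ambient Ricci tensor is $O(r^2)$. So is the
multiplier, by Lemma \ref{lem:apriori} and $\ve\le Cr$. The Poincar\'e
inequality and \eqref{eq:W} give
\[
\|\nabla H\|\le C\|\Delta H\|\le o(1)\|\Ao\|+Cr^2 ,
\]
whereas \eqref{eq:Bochner} and \eqref{eq:Codazzi} give
\[
\|\Ao\|\le C\|\dv\Ao\|\le C\|\nabla H\|+Cr^2 .
\]
Hence $\|\nabla H\|$, $\|\Ao\|$ and $\|T\|$ are $O(r^2)$ on $\Psi_k$. For
$\Phi_k$ this means $\|T\|\le Cr$, and so $\int|T|\le Cra^{1/2}\le Ca$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

We pass to the subsequence of Lemma \ref{lem:round}. Since $a/r^2\to8\pi$, that
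lemma says that the $\Phi_k$ become round. In particular the components
$n^\alpha$ of the unit normal satisfy
\begin{equation}\label{eq:nn}
\frac1a\int n^\alpha n^\beta\to\frac13\,\delta^{\alpha\beta}.
\end{equation}
Inserting \eqref{eq:nn} and Lemma \ref{lem:decay} in \eqref{eq:lambda}, we
obtain $\lambda_k\to\frac13\Scal(\bar p)$. The argument applies to any
subsequence of the original sequence, so the whole sequence $(\lambda_k)$ has
this limit.

Finally, take $X=\p_\alpha$ in \eqref{eq:balance} and divide by $a$. Since
$\lambda$ and $\frac1a\int|T|$ are bounded, every term containing $D\p_\alpha$
is $O(\ve)$ by \eqref{eq:normal}. What remains is
\[
O(\ve)=\frac1a\int(D_{e_i}\Ric)(\p_\alpha,e_i)
=\frac1a\int\Big((\dv_M\Ric)(\p_\alpha)-(D_{\bn}\Ric)(\p_\alpha,\bn)\Big).
\]
By \eqref{eq:nn} and the contracted Bianchi identity, the right hand side
equals
\[
\tfrac23(\dv_M\Ric)(\p_\alpha)(p_k)+o(1)=\tfrac13\,\p_\alpha\Scal(p_k)+o(1).
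\]
As this holds for $\alpha=1,2,3$ and $p_k\to\bar p$, we conclude that
$\nabla\Scal(\bar p)=0$. \hfill$\square$

\appendix
\section{Rigidity of the euclidean limit}\label{app}

Throughout this appendix, $\Psi:\Sigma\to\R^3$ is a proper Willmore immersion
of a connected oriented surface without boundary, and it satisfies
\eqref{eq:limit}. A smooth map $G:\Sigma\to\R^m$ is called \emph{conformal} if
$|dG(v)|^2=\frac12|dG|^2|v|^2$ for all tangent vectors $v$; we allow $dG$ to
vanish. The next lemma is a form of Willmore's inequality $W(G)\ge4\pi$.

\begin{lem}\label{lem:Liouville}
Let $G:\Sigma\to\R^m$ be conformal, with $\int|dG|^2<\infty$ and
$|\Delta G|\le|\Ao|\,|dG|$. Then $G$ is constant.
\end{lem}

\begin{proof}
Suppose that $dG(z_0)\neq0$, and translate so that $G(z_0)=0$. For $s>0$ put
$w:=s^2+|G|^2$. We claim that
\begin{equation}\label{eq:log}
\tfrac12\Delta\log w\ge\frac{s^2|dG|^2}{w^2}-\frac{|\Ao|^2}{4}.
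\end{equation}
Where $dG=0$ we also have $\Delta G=0$, so the left hand side vanishes and the
claim holds. Elsewhere $G$ is a conformal immersion, so $\Delta G$ is normal to
the image of $dG$. Splitting $G=G^\top+G^\perp$ with respect to that plane, we
find
\[
\tfrac12\Delta\log w
=\frac{|dG|^2+\la G,\Delta G\ra}{w}-\frac{|dG|^2|G^\top|^2}{w^2}
=\frac{s^2|dG|^2}{w^2}+\frac{|dG|^2|G^\perp|^2}{w^2}
+\frac{\la G^\perp,\Delta G\ra}{w}.
\]
With $t:=|dG||G^\perp|/w$, the last two terms add up to at least
$t^2-|\Ao|t\ge-\frac14|\Ao|^2$. This proves \eqref{eq:log}.

Fix a smooth $\eta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$, and let $\eta_R:=\eta(|\Psi|/R)$. This function has compact
support, and $\|\nabla\eta_R\|\le C$ by the area bound in \eqref{eq:limit}.
Since $|\nabla\log w|\le|dG|/s$,
\[
\Big|\int\eta_R\,\Delta\log w\Big|
\le\frac Cs\Big(\int_{\{|\Psi|\ge R\}}|dG|^2\Big)^{1/2}\to0
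\qquad\text{as }R\to\infty .
\]
Thus \eqref{eq:log} and \eqref{eq:limit} give, for every $s>0$,
\begin{equation}\label{eq:2pi}
\int\frac{s^2|dG|^2}{(s^2+|G|^2)^2}\le\frac14\int|\Ao|^2<2\pi .
\end{equation}
On the other hand, $\frac12|dG|^2$ is the area density of $G$. Choose
coordinates $z$ centered at $z_0$ in which $dG(z_0)$ is an isometry, substitute
$z=s\zeta$, and let $s\to0$. By Fatou's lemma, the lower limit of the left hand
side of \eqref{eq:2pi} is at least
$\int_{\R^2}2(1+|\zeta|^2)^{-2}\,d\zeta=2\pi$, a contradiction.
\end{proof}

\begin{pro}\label{pro:rigid}
If $T\circ J=d\vec L$ for some $\vec L:\Sigma\to\R^3$, then $H$ and $\bn+H\Psi$
are constant, and $\Ao\equiv0$.
\end{pro}

\begin{proof}
We first apply Lemma \ref{lem:Liouville} to $G:=(H,\vec L):\Sigma\to\R^4$. As
$\Ao$ is symmetric and trace-free, $|\Ao v|^2=\frac12|\Ao|^2|v|^2$. Therefore
\[
|dG(v)|^2=dH(v)^2+dH(Jv)^2+H^2|\Ao Jv|^2
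=\big(|\nabla H|^2+\tfrac12H^2|\Ao|^2\big)|v|^2 .
\]
So $G$ is conformal, and $|dG|^2=2|\nabla H|^2+H^2|\Ao|^2\le2|T|^2$ is
integrable. As $\R^3$-valued one-forms,
\[
\Ao=-d\bn-H\,d\Psi,\qquad T=\bn\,dH-H\,d\bn-H^2d\Psi,
\]
whence $dT=2\,dH\wedge\Ao$. Taking $e_2=Je_1$, we obtain
\[
\Delta\vec L=\dv(T\circ J)=dT(e_1,e_2)=2\Ao J\nabla H .
\]
Together with the Willmore equation $\Delta H=-H|\Ao|^2$, this gives
\[
|\Delta G|^2=H^2|\Ao|^4+2|\Ao|^2|\nabla H|^2=|\Ao|^2|dG|^2 .
\]
By Lemma \ref{lem:Liouville}, $G$ is constant, and hence so is $H$.

Next consider $F:=\bn+H\Psi$. Now $dF=-\Ao$, so $F$ is conformal and
$\int|dF|^2<\infty$. By \eqref{eq:Codazzi} we have $\dv\Ao=0$, so that
$\Delta F=-|\Ao|^2\bn$ and $|\Delta F|=|\Ao|\,|dF|$. Lemma
\ref{lem:Liouville} shows that $F$ is constant, that is, $\Ao\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber} Y. Bernard, \emph{Noether's theorem and the Willmore functional},
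Adv. Calc. Var. 9 (2016), 217--234.

\bibitem{Bry} R. L. Bryant, \emph{A duality theorem for Willmore surfaces},
J. Differential Geom. 20 (1984), 23--53.

\bibitem{BFLPP} F. Burstall, D. Ferus, K. Leschke, F. Pedit, U. Pinkall,
\emph{Conformal geometry of surfaces in $S^4$ and quaternions}, Lecture Notes
in Math. 1772, Springer, 2002; arXiv:math/0002075.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic partial differential
equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Hua} C.-K. Huang, \emph{Asymptotic analysis of embedded Willmore
spheres in 3-dimensional manifolds}, arXiv:1710.08732.

\bibitem{KS1} E. Kuwert, R. Sch\"atzle, \emph{The Willmore flow with small
initial energy}, J. Differential Geom. 57 (2001), 409--441.

\bibitem{KS2} E. Kuwert, R. Sch\"atzle, \emph{Removability of point
singularities of Willmore surfaces}, Ann. of Math. 160 (2004), 315--357.

\bibitem{LM1} T. Lamm, J. Metzger, \emph{Small surfaces of Willmore type in
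Riemannian manifolds}, Int. Math. Res. Not. (2010), 3786--3813;
arXiv:0909.0590.

\bibitem{LM2} T. Lamm, J. Metzger, \emph{Minimizers of the Willmore functional
with a small area constraint}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 30
(2013), 497--518; arXiv:1201.1887.

\bibitem{Lan} J. Langer, \emph{A compactness theorem for surfaces with
$L_p$-bounded second fundamental form}, Math. Ann. 270 (1985), 223--234.

\bibitem{LaMo} P. Laurain, A. Mondino, \emph{Concentration of small Willmore
spheres in Riemannian 3-manifolds}, Anal. PDE 7 (2014), 1901--1921;
arXiv:1310.7082.

\bibitem{LP} K. Leschke, F. Pedit, \emph{Sequences of Willmore surfaces},
Math. Z. 259 (2008), 113--122; arXiv:math/0610648.

\bibitem{Li} Y. Li, \emph{Some remarks on Willmore surfaces embedded in
$\R^3$}, J. Geom. Anal. 26 (2016), 2411--2424.

\bibitem{Met} J. Metzger, \emph{Refined position estimates for surfaces of
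Willmore type in Riemannian manifolds}, arXiv:1908.11577.

\bibitem{MiMo} A. Michelat, A. Mondino, \emph{Quantization of the Willmore
energy in Riemannian manifolds}, arXiv:2112.13831.

\bibitem{Mon} A. Mondino, \emph{Some results about the existence of critical
points for the Willmore functional}, Math. Z. 266 (2010), 583--622.

\bibitem{MR} A. Mondino, T. Rivi\`ere, \emph{Willmore spheres in compact
Riemannian manifolds}, Adv. Math. 232 (2013), 608--676.

\bibitem{Riv} T. Rivi\`ere, \emph{Analysis aspects of Willmore surfaces},
Invent. Math. 174 (2008), 1--45.

\bibitem{Sim} L. Simon, \emph{Existence of surfaces minimizing the Willmore
functional}, Comm. Anal. Geom. 1 (1993), 281--326.

\end{thebibliography}

\end{document}
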